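\documentclass{amsart}

\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\lmod}[1]{{\bf Mod}({#1})}
\newcommand{\comod}[1]{{\bf CoMod}({#1})}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\T}[1]{\mathtt{#1}}
\newcommand{\pr}{{\rm pr}}

\numberwithin{equation}{section}

\title{The Hopf cyclic approximation as a pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A Hopf symmetry of a (co)algebra gives rise to an object that falls
short of being equivariantly (co)cyclic in two ways.  The cyclic
operator $\tau_n$ need not satisfy $\tau_n^{n+1}=id$, and it need not
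commute with the (co)action.  Such objects are called
pseudo-para-(co)cyclic.  In the theory that grew out of the work of
Connes and Moscovici~\cite{CM}, one obtains a (co)cyclic module by
restricting the coefficients and passing to (co)invariants~\cite{HKRS}.
For general coefficients one first has to replace the object by a
suitable subobject or quotient.

Kaygun did this for comodule algebras in \cite{K2}, and Kaygun and
Khalkhali did it for module (co)algebras in \cite{KK}.  The main
theorem of \cite{K} treats all of these situations at once
\cite[Theorems~4.8 and~4.10]{K}:
\begin{quote}
  If $\C{C}$ is complete and $\T{B}$ is a left exact comonad on
  $\C{C}$, then each pseudo-para-(co)cyclic $\T{B}$-comodule receives
  a universal morphism from a (co)cyclic $\T{B}$-comodule.
\end{quote}
This morphism is called the {\em approximation}.  It has since been
used by Ohara~\cite{O}.  B\"ohm and \c{S}tefan~\cite{BS} generalized
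the other half of \cite{K}, the construction of para-(co)cyclic
objects, which we will not need.

The only earlier proof we know is the one in \cite{K}.  It starts from
equalizers in $\C{C}$ of morphisms which are not comodule maps.  It
then has to show, in turn, that the cyclic operators, the faces, the
degeneracies and the coaction restrict to the resulting subobject, and
that the restricted operators are comodule maps.  A second equalizer
imposes $\tau_n^{n+1}=id$.  The cocyclic case uses a different family
of equalizers, and its verification is left to the reader.

Our proof obtains each degree of the approximation as {\em one pullback
of comodules}.  The point is that for an arbitrary morphism
$a\colon X\to Y$ between comodules, both arrows in
\[ X\xrightarrow{\ \T{B}(a)\rho_X\ }\T{B}(Y)\xleftarrow{\ \rho_Y\ }Y \]
are comodule maps, and together they still determine $a$.  So there is
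no coaction to construct.  We impose our conditions on all operators at
once, which makes stability under the operators a matter of composing
morphisms.  No simplicial or cyclic identity is used, and the cyclic
and cocyclic cases have the same proof.

The argument also gives more.  It needs only that the category of
comodules is complete, so it covers every coalgebra over a commutative
ring.  It also closes a gap: the subobject used in \cite{K} is not
always stable under the degeneracies (Example~\ref{ex:Gap}).  Whenever
that subobject is a (co)cyclic subcomodule, it coincides with ours.

The tools are classical.  Pulling back along a coaction into a cofree
object is a standard device for left exact comonads
\cite[V.8]{MM}, and largest subcoalgebras satisfying a given condition
are familiar in universal coalgebra \cite[Section~4]{DS}.  Our products
are those of the usual formula for a right Kan extension
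\cite[X.3]{M}.  The view of the approximation as a largest (co)cyclic
subobject or quotient comes from \cite{KK}.

The paper is arranged as follows.  Section~\ref{sec:Comodules} contains
the definitions and one standard lemma on limits.  The theorem is
proved in Section~\ref{sec:Approximation}.  Section~\ref{sec:Examples},
on which the proof does not depend, compares the result with the
construction of \cite{K} and specializes it to modules and comodules
over a ring.

In what follows $\C{C}$ is any category, not necessarily small, and
$(\T{B},\Delta,\varepsilon)$ is a comonad on $\C{C}$.  Theorem numbers
in \cite{K}, and our comments on its proofs, refer to the arXiv
version.

\section{Comodules and pseudo-para-(co)cyclic objects}
\label{sec:Comodules}

\begin{definition}
  A {\em $\T{B}$-comodule} is an object $X$ with a morphism
  $\rho_X\colon X\to\T{B}(X)$ such that $\varepsilon_X\rho_X=id$ and
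  $\Delta_X\rho_X=\T{B}(\rho_X)\rho_X$.  A morphism $a\colon X\to Y$ of
  $\C{C}$ between comodules is {\em colinear} if
  $\rho_Ya=\T{B}(a)\rho_X$.  Comodules and colinear morphisms form the
  category $\comod{\T{B}}$.  We call $\T{B}$ {\em left exact} if it
  preserves all small limits.
\end{definition}

Every $\T{B}(X)$ is a comodule with coaction $\Delta_X$.  Every
$\T{B}(a)$ is colinear, by naturality of $\Delta$, and every coaction
$\rho_X$ is colinear, by the second comodule axiom.  The next lemma is
well known (it is dual to \cite[Proposition~4.3.2]{B}), and we include
its proof for completeness.

\begin{lemma}\label{lem:Limits}
  If $\C{C}$ is complete and $\T{B}$ is left exact, then
  $\comod{\T{B}}$ is complete and its limits are computed in $\C{C}$.
\end{lemma}

\begin{proof}
  Let $p_i\colon L\to X_i$ be the limit in $\C{C}$ of a small diagram
  of comodules $(X_i,\rho_i)$ and colinear morphisms.  The cones
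  $\T{B}(p_i)$ and $\T{B}^2(p_i)$ are also limits.  Hence there is a
  unique $\rho\colon L\to\T{B}(L)$ with $\T{B}(p_i)\rho=\rho_ip_i$.  It
  is a coaction, since
  \[ p_i\varepsilon\rho=\varepsilon\rho_ip_i=p_i,\qquad
     \T{B}^2(p_i)\Delta\rho=\Delta\rho_ip_i
     =\T{B}(\rho_i)\rho_ip_i=\T{B}^2(p_i)\T{B}(\rho)\rho . \]
  If $h\colon M\to L$ has colinear components $p_ih$, then
  $\T{B}(p_i)\rho h=\rho_ip_ih=\T{B}(p_i)\T{B}(h)\rho_M$, so $h$ is
  colinear.
\end{proof}

Let $\Lambda$ be Connes' cyclic category~\cite{C}.  The category
$\Lambda_\B{N}$ of \cite{KK,K} has the same objects $[n]$ and the same
generators $\partial^n_j$, $\sigma^n_i$, $\tau_n$, but the relations
$\tau_n^{n+1}=id$ are omitted.  Its subcategory $\Lambda_+$ is
generated by the $\partial^n_j\colon[n]\to[n+1]$ and
$\sigma^n_i\colon[n+1]\to[n]$ with $0\leq i,j\leq n$.  We put
\[ (\C{I},\C{J})=(\Lambda_\B{N}^{op},\Lambda^{op})
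   \ \text{ in the cyclic case,}\qquad
   (\C{I},\C{J})=(\Lambda_\B{N},\Lambda)
   \ \text{ in the cocyclic case,} \]
and write $f\mapsto\bar f$ for the quotient functor $\C{I}\to\C{J}$.
This functor is the identity on objects and is surjective on morphisms.
The proof uses nothing else about it.

\begin{definition}
  A {\em pseudo-para-(co)cyclic $\T{B}$-comodule} is a functor
  $T\colon\C{I}\to\C{C}$ with a coaction $\rho_n$ on each
  $T_n=T([n])$, such that $T(f)$ is colinear for $f$ in $\Lambda_+$.
  Morphisms are natural transformations with colinear components.  A
  {\em (co)cyclic $\T{B}$-comodule} is a functor
  $D\colon\C{J}\to\comod{\T{B}}$.  We regard it as
  pseudo-para-(co)cyclic through $f\mapsto D(\bar f)$.
\end{definition}

The colinearity of morphisms is implicit in \cite{K}.  It agrees with
\cite{KK}, where these objects are modules over a single algebra.

\begin{definition}
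  An {\em approximation} of $T$ is a morphism $u\colon Q\to T$ from a
  (co)cyclic $\T{B}$-comodule, such that every morphism $v\colon D\to T$
  from a (co)cyclic $\T{B}$-comodule equals $uv'$ for a unique morphism
  $v'\colon D\to Q$.
\end{definition}

\section{The approximation theorem}
\label{sec:Approximation}

\begin{lemma}\label{lem:Graph}
  Let $a\colon X\to Y$ be any morphism of $\C{C}$ between comodules,
  and let $x\colon M\to X$ and $y\colon M\to Y$ be colinear.  Then
  $\T{B}(a)\rho_Xx=\rho_Yy$ if and only if $ax=y$.
\end{lemma}

\begin{proof}
  Composing the first equation with $\varepsilon_Y$ gives the second.
  Conversely, if $ax=y$ then
  $\T{B}(a)\rho_Xx=\T{B}(ax)\rho_M=\T{B}(y)\rho_M=\rho_Yy$.
\end{proof}

\begin{theorem}\label{thm:Main}
  Suppose $\comod{\T{B}}$ is complete.  By Lemma~\ref{lem:Limits}, this
  holds if $\T{B}$ is left exact and $\C{C}$ is complete.  Then every
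  pseudo-para-(co)cyclic $\T{B}$-comodule $T$ has an approximation.
\end{theorem}

\begin{proof}
  Call a colinear morphism $x\colon M\to T_n$ {\em admissible} if, for
  every $f\colon[n]\to[m]$ in $\C{I}$, the composite $T(f)x$ is
  colinear and depends only on $\bar f$.

  Form the following pullback in $\comod{\T{B}}$, where $\phi$ and $f$
  run over all morphisms with source $[n]$ in $\C{J}$ and in $\C{I}$
  respectively:
  \begin{equation}\label{eq:Pullback}
    \begin{CD}
      Q_n @>>> \prod_{\phi\colon[n]\to[m]}T_m\\
      @V{u_n}VV @VV{\beta}V\\
      T_n @>>{\alpha}> \prod_{f\colon[n]\to[m]}\T{B}(T_m)
    \end{CD}
    \qquad\qquad
    \begin{aligned}
      \pr_f\,\alpha&=\T{B}(T(f))\,\rho_n,\\
      \pr_f\,\beta&=\rho_m\,\pr_{\bar f}.
    \end{aligned}
  \end{equation}
  By Lemma~\ref{lem:Graph}, a colinear morphism $M\to Q_n$ amounts to
  colinear morphisms $x\colon M\to T_n$ and $y_\phi\colon M\to T_m$
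  with $T(f)x=y_{\bar f}$ for all $f$.  Since every $\phi$ is some
  $\bar f$, such a family $(y_\phi)$ exists exactly when $x$ is
  admissible, and it is then unique.  Thus:
  \begin{quote}
    $(*)$\quad $u_n$ is admissible, and every admissible
    $x\colon M\to T_n$ equals $u_nx'$ for a unique colinear
    $x'\colon M\to Q_n$.
  \end{quote}

  For $f\colon[n]\to[m]$ the morphism $T(f)u_n$ is admissible, because
  $T(g)T(f)u_n=T(gf)u_n$ is colinear and depends only on
  $\bar g\bar f$.  So $(*)$ gives a unique colinear
  $Q(\bar f)\colon Q_n\to Q_m$ with
  \[ u_m\,Q(\bar f)=T(f)\,u_n , \]
  and it depends only on $\bar f$ because the right hand side does.  By
  uniqueness, $Q(id)=id$ and $Q(\bar g\bar f)=Q(\bar g)Q(\bar f)$.
  Hence $Q$ is a (co)cyclic $\T{B}$-comodule and $u\colon Q\to T$ is a
  morphism.

  Finally, let $v\colon D\to T$ be a morphism from a (co)cyclic
  $\T{B}$-comodule.  The equation $T(f)v_n=v_mD(\bar f)$ shows that
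  $v_n$ is admissible.  So $v_n=u_nv'_n$ for a unique colinear $v'_n$,
  and
  \[ u_m\,Q(\bar f)\,v'_n=T(f)\,v_n=u_m\,v'_m\,D(\bar f). \]
  Uniqueness in $(*)$ gives $Q(\bar f)v'_n=v'_mD(\bar f)$, that is,
  $v'$ is a morphism.
\end{proof}

\begin{remark}
  We never used that $\Lambda_+$ acts colinearly, and $\C{I}\to\C{J}$
  may be any functor of small categories which is the identity on
  objects and surjective on morphisms.  For instance, one may require
  $\tau_n$ to be invertible, or take $\C{J}=\C{I}$ to obtain the
  approximation by para-(co)cyclic comodules.  Applied to $\C{C}^{op}$,
  the theorem gives co-approximations for modules over a monad whose
  category of modules is cocomplete.
\end{remark}

\section{The approximation of (co)modules in explicit form}
\label{sec:Examples}

\subsection{Comparison with the original construction}

\begin{theorem}\label{thm:Equalizer}
  Let $\C{C}$ be complete and $\T{B}$ left exact.  Then
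  $u_n\colon Q_n\to T_n$ is the joint equalizer in $\C{C}$ of the pairs
  \begin{equation}\label{eq:Pairs}
    \big(\rho_mT(f),\ \T{B}(T(f))\rho_n\big)
    \qquad\text{and}\qquad \big(T(f),\ T(g)\big)
  \end{equation}
  for all $f,g\colon[n]\to[m]$ in $\C{I}$ with $\bar f=\bar g$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:Limits}, the products and the pullback in
  \eqref{eq:Pullback} are computed in $\C{C}$.  A morphism $Z\to Q_n$
  of $\C{C}$ therefore amounts to morphisms $x\colon Z\to T_n$ and
  $y_\phi\colon Z\to T_m$ with $\T{B}(T(f))\rho_nx=\rho_my_{\bar f}$
  for all $f$.  Composing with $\varepsilon$ forces $y_{\bar f}=T(f)x$.
  So the family $(y_\phi)$ is determined by $x$, and it exists exactly
  when $x$ equalizes the pairs \eqref{eq:Pairs}.
\end{proof}

The object denoted ${\rm App}_\Lambda(T^\T{B}_\bullet)$ in \cite{K} is,
in degree $n$, the joint equalizer $K_n\to T_n$ of some of these pairs.
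They are the pairs of the first kind for $f=\tau_n^i$ (and for
$f=\partial^n_{n+1}$ in the cocyclic case), together with
$(T(\tau_n^{n+1}),id)$.  Hence $Q_n\subseteq K_n$ as subobjects of
$T_n$.  If $K$ is a (co)cyclic subcomodule of $T$, the universal
property of $Q$ gives the opposite inclusion, and so $K=Q$.  In
general, however, the shorter list of pairs does not suffice.

\begin{example}\label{ex:Gap}
  Let $k$ be a field, let $B$ be the $k$-coalgebra with a basis of two
  group-like elements, and let $\T{B}=B\otimes(\ \cdot\ )$ on
  $\lmod{k}$.  This comonad is left exact.  A comodule is a vector
  space with an idempotent endomorphism $e$, and a linear map is
  colinear when it commutes with $e$.  Let $T_n=A^{\otimes n+1}$ be the
  usual cyclic module of $A=k[z]$, and put
  \[ e(a_0\otimes\cdots\otimes a_n)
     =a_0\cdots a_n\otimes1\otimes\cdots\otimes1 . \]
  This idempotent commutes with all faces and degeneracies, so $T$ is a
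  pseudo-para-cyclic $\T{B}$-comodule.  Since $\tau_0=id$, we have
  $K_0=T_0$.  But the degeneracy of $z\in K_0$ is $z\otimes1$, and
  \[ e\tau_1(z\otimes1)=z\otimes1\neq1\otimes z=\tau_1e(z\otimes1). \]
  Thus $z\otimes 1\notin K_1$, and $K$ is not stable under the
  degeneracies.
\end{example}

The example affects the step concerning degeneracies in the proof of
\cite[Theorem~4.8]{K}, but not the existence of the approximation.  The
condition that $z$ violates is the one in \eqref{eq:Pairs} for the
extra degeneracy $a\mapsto1\otimes a$.  The issue does not arise in
\cite{K2}, where degeneracies are not part of the structure.

\subsection{Modules over an algebra}

Let $k$ be a commutative ring and $B$ a $k$-algebra.  The functor
$B\otimes(\ \cdot\ )$ preserves colimits of $k$-modules.  It is
therefore a left exact comonad on $\lmod{k}^{op}$, and its comodules
are the $B$-modules.  Read in $\lmod{k}$, Theorem~\ref{thm:Equalizer}
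says that the universal (co)cyclic $B$-module under a
pseudo-para-(co)cyclic $B$-module $T$ is $T_n/N_n$ in degree $n$.  Here
$N_n$ is the $k$-span of the elements
\[ b\,T(f)(t)-T(f)(bt)\qquad\text{and}\qquad T(f)(t)-T(g)(t) \]
with $b\in B$, $t\in T_m$, and $f,g\colon[m]\to[n]$ such that
$\bar f=\bar g$.  By its universal property, this is the largest
(co)cyclic quotient used in \cite{KK} to define the Hopf cyclic theory
of module (co)algebras.

\subsection{Comodules over a coalgebra}

Now let $B$ be a $k$-coalgebra and let $\T{B}=B\otimes(\ \cdot\ )$ on
$\lmod{k}$.  This comonad need not be left exact in the sense above.
If $k$ is a field and $B$ is infinite dimensional, it does not preserve
infinite products.  However, Porst~\cite{P} proved that the category of
comodules over any coalgebra over a commutative ring is locally
presentable, and every locally presentable category is complete
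\cite[Corollary~1.28]{AR}.  So Theorem~\ref{thm:Main} applies, and
every pseudo-para-(co)cyclic $B$-comodule has an approximation, with no
finiteness or flatness assumption on $B$.

\end{document}
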